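\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\ov}{\overline}
\newcommand{\sa}{s^{\mathrm a}}

\title{Geometrically Abelian Sections and Their Neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi recently proved that a geometrically abelian section of a smooth proper variety over a $p$-adic field is orthogonal to $\Pic^0$ exactly when the section it induces on the Albanese torsor comes from a rational point. As a consequence, the geometric sections of an abelian variety are those that lift to the geometrically abelian fundamental group of a small open subvariety. We give a short proof of both theorems. A section of the Albanese torsor defines a tower of \'etale covers. Orthogonality kills the Brauer obstruction on $\Pic^0$ of every cover, so every cover has a rational point by Tate duality, and compactness finishes the proof. The argument uses no gerbes, no Weil pairing and no extension of the base field.
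\end{abstract}

\maketitle

\section{Introduction}

Every rational point of a variety $X/K$ splits the projection $\pi_1(X)\to G_K$, and a section obtained in this way is called \emph{geometric}. According to Grothendieck's section conjecture \cite{Gro97}, a proper hyperbolic curve over a finitely generated field of characteristic zero has no other sections. A nonzero abelian variety over a $p$-adic field has many others, and one would like to recognize the geometric ones among them. Sa\"idi \cite{Sai21} did this for sections of Jacobians that come from curves, and Choi \cite{Cho26} has recently treated the general case. In this note we give a simpler proof of the two main theorems of \cite{Cho26}.

To state them, let $\pi_1(X)^{(\ab)}$ be the quotient of $\pi_1(X)$ by the closed commutator subgroup of $\pi_1(X_{\ov K})$. For a nonempty open subset $U$ of a smooth proper variety $X$, let $\Pic^0(U)$ be the image of $\Pic^0(X)$ in $\Pic(U)$, and consider the condition
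\[
\text{(VP0)}\qquad \text{the profinite completion of $\Pic^0(U)$ is zero.}
\]

\begin{thm}[{\cite[Theorem 1.1]{Cho26}}]\label{thm:A}
Suppose that $A$ is an abelian variety over a $p$-adic field $K$ and that $U\subseteq A$ satisfies (VP0). The geometric sections of $\pi_1(A)\to G_K$ are precisely the sections that lift to $\pi_1(U)^{(\ab)}$.
\end{thm}

Behind this lies a criterion in terms of Chern classes. A section $s$ of $\pi_1(X)^{(\ab)}\to G_K$ pulls back the mod $n$ Chern class of any $L\in\Pic^0(X)$ to an element $s^*c_n(L)$ of $\HH^2(K,\mu_n)$. In the terminology of \cite{Sai12,Cho26}, the section is \emph{orthogonal to $\Pic^0$} if all these elements are zero, and \emph{uniformly} so if this remains true over all finite extensions of $K$ (Definition~\ref{def:orth}).

\begin{thm}[{\cite[Theorem 1.2]{Cho26}}]\label{thm:B}
Suppose that $X$ is a smooth proper variety over a $p$-adic field $K$, with Albanese torsor $\Alb^1_X$. For a section $s:G_K\to\pi_1(X)^{(\ab)}$, with image $\sa:G_K\to\pi_1(\Alb_X^1)$, the following conditions are equivalent:
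\begin{enumerate}
\item $s$ is orthogonal to $\Pic^0$;
\item $s$ is uniformly orthogonal to $\Pic^0$;
\item $\sa$ is geometric.
\end{enumerate}
In particular, each of them forces $\Alb^1_X(K)\neq\emptyset$.
\end{thm}

The substance is the implication (1)$\Rightarrow$(3). The proof in \cite{Cho26} first expresses $s^*c_n(L)$ as a cup product for the Weil pairing, by means of root gerbes and the multiplicative structure of the Hochschild--Serre spectral sequence. Tate duality then settles the case where $\Alb^1_X$ has a rational point. The general case takes two more arguments: orthogonality is carried to a finite extension by corestriction, and geometricity is brought back by Galois descent for sections.

We do not compute $s^*c_n(L)$ at all. Put $P=\Alb^1_X$. The section $\sa$ determines \'etale covers $P_m\to P$, its \emph{neighbourhoods}, which are twisted forms of multiplication by $m$. Orthogonality implies that every $L\in\Pic^0(P)$ acquires roots of all orders in this tower. Now take a Galois-invariant class $x$ in $\Pic^0$ of some $P_{m,\ov K}$. A multiple $nx$ comes from such an $L$, and two $n$th roots of $L$ agree higher in the tower. So $x$ eventually becomes the class of a line bundle defined over $K$, and its Brauer obstruction is zero (Proposition~\ref{prop:key}). Tate duality turns this into a rational point on each $P_m$, and compactness gives a point that induces $\sa$. Since no rational point of $P$ is needed at the start, we never enlarge $K$, and (2) is simply a consequence of (3).

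Several ingredients are borrowed. Detecting geometric sections through neighbourhoods and compactness is Tamagawa's method \cite[Proposition 2.8]{Tam97}. Sections of torsors were related to divisibility in $\HH^1(K,A)$ by Harari and Szamuely \cite{HS09}. For curves, Borne, Emsalem and Stix \cite[\S 5.2]{BES15}, building on \cite{Sti10}, relate the Chern classes of line bundles on \emph{all} neighbourhoods to divisibility in the tower and to relative Brauer groups. Steps 2 and 3 of Proposition~\ref{prop:key} use the same mechanism. Bresciani's toric section theorem \cite[Theorem 1.3, Proposition 7.5]{Bre24} shows that a section of a $p$-adic abelian variety is geometric if all its neighbourhoods have trivial relative Brauer group over all finite extensions. What makes these ideas suffice for Theorem~\ref{thm:B} is that an isogeny is bijective on $\Pic^0\otimes\mathbb Q$, so that a hypothesis on $\Pic^0$ at the \emph{bottom} of the tower controls every level. We use none of the results in this paragraph, and no result of \cite{Cho26}, as an input. As in \cite{Cho26}, the one deep theorem we quote is Tate duality. The cup product formula of \cite{Cho26} and its further applications to zero-cycles are not treated here.

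Section~\ref{sec:prelim} recalls standard facts and puts Tate duality in the form we need. Section~\ref{sec:chern} contains the main step. Theorem~\ref{thm:B} is proved in Section~\ref{sec:geom}, and Theorem~\ref{thm:A} in Section~\ref{sec:open}.

\subsection{Notations and Conventions}
Throughout, $K$ has characteristic zero and $G=G_K$ is its absolute Galois group. A $p$-adic field is a finite extension of $\mathbb Q_p$. Varieties are geometrically integral, and $\ov Y=Y_{\ov K}$. Cohomology is \'etale or continuous, and sections are continuous. Base points are suppressed, so the section $s_z$ of a point $z\in Y(K)$ is defined up to conjugation by $\pi_1(\ov Y)$; all these conjugates count as geometric. Picard groups are written additively. For $Y$ smooth and proper, $\Pic^0(Y)$ is the group of line bundles on $Y$ that are algebraically trivial on $\ov Y$.

\section{Torsors and Tate duality}\label{sec:prelim}

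We begin with the standard facts that will be used.

\begin{thm}\label{thm:facts}
Let $A$ be an abelian variety and $Y$ a smooth proper variety over $K$.
\begin{enumerate}
\item (\cite[\S\S 8, 18]{Mum70}) Translations act trivially on the divisible group $\Pic^0(\ov A)$, and $[m]^*$ acts as multiplication by $m$. The group $\pi_1(\ov A)$ is isomorphic to $\widehat{\mathbb Z}^{2\dim A}$, and its subgroup $m\pi_1(\ov A)$ corresponds to the cover $[m]:\ov A\to\ov A$.
\item (\cite[Appendix A]{Wit08}) The Albanese torsor $\Alb^1_Y$ is a torsor under an abelian variety. The Albanese map $a:Y\to\Alb^1_Y$ commutes with algebraic extensions of $K$ and induces an isomorphism on $\Pic^0$ over $\ov K$. If $\ov Y$ is isomorphic to an abelian variety, then $a$ is an isomorphism.
\item (Hochschild--Serre for $\Gm$) There is an exact sequence, functorial in $Y$,
\[
0\to\Pic(Y)\to\Pic(\ov Y)^G\xrightarrow{\ \beta\ }\Br(K).
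\]
\end{enumerate}
\end{thm}

The map $\beta$ is the \textbf{Brauer obstruction}. Functoriality says that $\beta(f^*x)=\beta(x)$ for every $K$-morphism $f$ of smooth proper varieties.

An extension $1\to\Gm\to E\to A\to0$ of commutative algebraic groups over $K$ is in particular a $\Gm$-torsor over $A$, and its class lies in $\Pic^0(A)$ \cite[VII.16]{Ser88}. Over a $p$-adic field, Tate duality states that the boundary maps of these extensions define a perfect pairing $\Ext^1_K(A,\Gm)\times\HH^1(K,A)\to\Br(K)$. We need only its nondegeneracy in the second variable.

\begin{thm}[{\cite{Tat57}, \cite[Theorem I.3.2]{Mil06}}]\label{thm:tate}
Let $A$ be an abelian variety over a $p$-adic field $K$. A class in $\HH^1(K,A)$ that lifts to $\HH^1(K,E)$ for every extension $E$ of $A$ by $\Gm$ is zero.
\end{thm}

The next lemma is a known reformulation, going back for curves to Lichtenbaum (see \cite{Lic69}). We prove it so that no comparison of pairings has to be quoted.

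\begin{lem}\label{lem:point}
Let $Y$ be a torsor under an abelian variety $A$ over a $p$-adic field $K$. If $\beta$ vanishes on $\Pic^0(\ov Y)^G$, then $Y(K)\ne\emptyset$.
\end{lem}

\begin{proof}
Choose $y\in Y(\ov K)$ and let $\iota:\ov A\to\ov Y$ be the isomorphism $b\mapsto b+y$. The class of $Y$ in $\HH^1(K,A)$ is that of the cocycle $\xi_\sigma=\sigma y-y$, and $\iota^{-1}\circ{}^\sigma\iota$ is translation by $\xi_\sigma$. As translations act trivially on $\Pic^0$, the isomorphism $\iota^*:\Pic^0(\ov Y)\to\Pic^0(\ov A)$ is $G$-equivariant.

Let $E$ be an extension of $A$ by $\Gm$. Its class corresponds under $\iota^*$ to an element of $\Pic^0(\ov Y)^G$, which by hypothesis comes from a $\Gm$-torsor $Q\to Y$ defined over $K$. Thus there is a $\Gm$-equivariant isomorphism $\varphi:\ov E\to\ov Q$ covering $\iota$. For $\sigma\in G$, the automorphism $\varphi^{-1}\circ{}^\sigma\varphi$ of $\ov E$ is $\Gm$-equivariant and covers translation by $\xi_\sigma$. It therefore differs from translation by a lift of $\xi_\sigma$ by an invertible function on $\ov A$, that is, by a constant. So it is itself translation by a lift $e_\sigma\in E(\ov K)$ of $\xi_\sigma$. The identity
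\[
\varphi^{-1}\circ{}^{\sigma\tau}\varphi=(\varphi^{-1}\circ{}^\sigma\varphi)\circ{}^\sigma(\varphi^{-1}\circ{}^\tau\varphi)
\]
shows that $(e_\sigma)$ is a cocycle, and it is continuous because $\varphi$ is defined over a finite extension. Hence the class of $Y$ lifts to $\HH^1(K,E)$, and Theorem~\ref{thm:tate} applies.
\end{proof}

\section{Chern classes vs. the Brauer obstruction}\label{sec:chern}

In this section $K$ is any field of characteristic zero. We first recall from \cite[\S 3]{Cho26}, with its justification, the definition needed to make sense of Theorem~\ref{thm:B}.

For a variety $Y$, let $F^1\HH^2(Y,\mu_n)$ and $F^1\HH^2(\pi_1(Y)^{(\ab)},\mu_n)$ denote the kernels of restriction to $\ov Y$ and to $\pi_1(\ov Y)^{\ab}$. Put $M=\HH^1(\ov Y,\mu_n)=\Hom(\pi_1(\ov Y)^{\ab},\mu_n)$. Each of the two kernels is the middle term of an exact sequence of low degree terms
\[
M^G\to\HH^2(K,\mu_n)\to F^1\HH^2\to\HH^1(K,M)\to\HH^3(K,\mu_n),
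\]
so the natural map $F^1\HH^2(\pi_1(Y)^{(\ab)},\mu_n)\to F^1\HH^2(Y,\mu_n)$ is bijective by the five lemma. If $L\in\Pic(Y)$ becomes divisible by $n$ on $\ov Y$, its image under the Kummer boundary map lies in $F^1\HH^2(Y,\mu_n)$, and so defines a class
\[
c_n(L)\in\HH^2(\pi_1(Y)^{(\ab)},\mu_n).
\]
This class commutes with pullback along morphisms of varieties, and the Kummer sequence gives
\begin{equation}\label{eq:kummer}
c_n(L)=0\iff L\in n\Pic(Y).
\end{equation}
These two properties are all that we use.

\begin{defn}\label{def:orth}
Let $X$ be smooth and proper. A section $s:G\to\pi_1(X)^{(\ab)}$ is \textbf{orthogonal to $\Pic^0$} if $s^*c_n(L)=0$ for all $L\in\Pic^0(X)$ and all $n\geq1$. It is \textbf{uniformly orthogonal to $\Pic^0$} if, for each finite extension $F/K$, the section $s|_{G_F}$ of $X_F$ is orthogonal to $\Pic^0$.
\end{defn}

The classes $c_n(L)$ here exist because $\Pic^0(\ov X)$ is divisible. Conjugating $s$ by an element of $\pi_1(\ov X)^{\ab}$ does not change $s^*$.

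Now let $P$ be a torsor under an abelian variety $A$, and let $s:G\to\pi_1(P)=\pi_1(P)^{(\ab)}$ be a section. Put $T=\pi_1(\ov P)$, so that $\pi_1(P)=T\rtimes s(G)$. The open subgroups
\[
\Pi_m=mT\rtimes s(G),\qquad m\geq 1,
\]
are directed by divisibility, and their intersection is $s(G)$. Let $P_m\to P$ be the corresponding pointed \'etale covers. Since $\Pi_m$ surjects onto $G$, the cover $P_m$ is geometrically connected. By Theorem~\ref{thm:facts}(1), $\ov P_m\to\ov P$ is isomorphic to $[m]:\ov A\to\ov A$. Hence $P_m$ is again a torsor under an abelian variety, by Theorem~\ref{thm:facts}(2), and $\pi_1(P_m)^{(\ab)}=\Pi_m$.

\begin{prop}\label{prop:key}
If $s$ is orthogonal to $\Pic^0$, then $\beta$ vanishes on $\Pic^0(\ov P_m)^G$ for every $m$.
\end{prop}

\begin{proof}
Let $x\in\Pic^0(\ov P_m)^G$. We write pullbacks along the tower as restrictions.

\textbf{Step 1. A multiple of $x$ comes from $P$.} By Theorem~\ref{thm:facts}(1), the $G$-equivariant map $\Pic^0(\ov P)\to\Pic^0(\ov P_m)$ is surjective and its kernel is killed by $m$. Let $w$ be a preimage of $x$. Each $\sigma w-w$ lies in the kernel, so $mw$ is $G$-invariant. As $\Br(K)$ is torsion, there is a positive multiple $n$ of $m$ with $\beta(nw)=0$. Then $L=nw$ belongs to $\Pic^0(P)$, and $L|_{P_m}=nx$.

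\textbf{Step 2. $L$ acquires an $n$th root.} By hypothesis $c_n(L)$ restricts to zero in
\[
\HH^2(s(G),\mu_n)=\varinjlim_k\HH^2(\Pi_k,\mu_n),
\]
where the equality is the continuity of profinite cohomology \cite[I.2.2, Proposition 8]{Ser02}. So $c_n(L|_{P_k})=0$ for some multiple $k$ of $m$. By \eqref{eq:kummer}, $L|_{P_k}=nN$ with $N\in\Pic(P_k)$.

\textbf{Step 3. The two roots become equal.} The difference $x|_{P_k}-N$ lies in
\[
\Pic(\ov P_k)[n]=\HH^1(\ov P_k,\mu_n)=\Hom(kT,\mu_n).
\]
Every homomorphism $kT\to\mu_n$ is trivial on $nkT=\pi_1(\ov P_{nk})$. Hence $x$ and $N$ have the same pullback to $\ov P_{nk}$, and functoriality gives $\beta(x)=\beta(N)=0$.
\end{proof}

\section{Orthogonal sections and rational points}\label{sec:geom}

We treat torsors first and then pass to a general variety through its Albanese map.

\begin{thm}\label{thm:torsor}
Let $P$ be a torsor under an abelian variety over a $p$-adic field $K$. Every section $s:G\to\pi_1(P)$ that is orthogonal to $\Pic^0$ is geometric.
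\end{thm}

\begin{proof}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:point}, the sets $P_m(K)$ are nonempty. They are compact Hausdorff in the $p$-adic topology, so there is a compatible system of points $z_m\in P_m(K)$. Put $z=z_1\in P(K)$. The geometric fibres of the covers $P_m$ over $z$ form the inverse system $\pi_1(P)/\Pi_m$, with $G$ acting through $s_z$. The points $z_m$ thus give a $G$-fixed element of
\[
\varprojlim_m\pi_1(P)/\Pi_m=\pi_1(P)/s(G),
\]
say $\gamma s(G)$ with $\gamma\in T$. For $\sigma\in G$, the element $\gamma^{-1}s_z(\sigma)\gamma$ then lies in $s(G)$ and maps to $\sigma$, so it equals $s(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $a:X\to P$ for the Albanese map. For $L\in\Pic^0(P)$ we have
\begin{equation}\label{eq:alb}
s^*c_n(a^*L)=(\sa)^*c_n(L).
\end{equation}
So (1) implies that $\sa$ is orthogonal to $\Pic^0$, and (3) follows from Theorem~\ref{thm:torsor}. Clearly (2) implies (1). Condition (3) persists over finite extensions of $K$, so to prove (3)$\Rightarrow$(2) it is enough to prove (3)$\Rightarrow$(1).

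Suppose that $\sa=s_z$ with $z\in P(K)$, and let $L'\in\Pic^0(X)$. By Theorem~\ref{thm:facts}(2), $L'=a^*L$ for some $L\in\Pic^0(\ov P)^G$. Since $\beta(L)=\beta(L')=0$, we have $L\in\Pic^0(P)$. Now \eqref{eq:alb} gives $s^*c_n(L')=c_n(z^*L)$, which is zero because $\Pic(\Spec K)=0$.
\end{proof}

\begin{rmk}
The field $K$ entered only through Theorem~\ref{thm:tate} and the compactness of $P_m(K)$. Both hold over $\mathbb R$ (see \cite[Remark I.3.7]{Mil06} for the first), so the same proof gives Theorem~\ref{thm:B} over $\mathbb R$.
\end{rmk}

\section{Application to open subvarieties}\label{sec:open}

It remains to deduce Theorem~\ref{thm:A}. One direction is the reduction to orthogonality made in \cite[\S 6]{Cho26}. The other is the usual construction of a section from a tangential base point \cite[\S 15]{Del89}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An abelian group with no nonzero finite quotient is divisible, so (VP0) makes $\Pic^0(U)$ divisible. By \eqref{eq:kummer}, $c_n(L|_U)=0$ for all $L\in\Pic^0(A)$ and all $n$. If $s$ lifts to a section $s_U:G\to\pi_1(U)^{(\ab)}$, it follows that
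\[
s^*c_n(L)=s_U^*c_n(L|_U)=0,
\]
and $s$ is geometric by Theorem~\ref{thm:torsor}.

Conversely, let $s=s_z$ with $z\in A(K)$, and write $\widehat{\mathcal O}_{A,z}=K[[t_1,\dots,t_g]]$. Take a nonzero $f\in\mathcal O_{A,z}$ in the ideal of $A\setminus U$, and a point $(\lambda_i)\in K^g$ at which the lowest homogeneous part of $f$ does not vanish. The substitution $t_i\mapsto\lambda_it$ defines a morphism $\Spec K[[t]]\to A$ that sends the closed point to $z$ and the generic point into $U$. Letting $G$ act on the coefficients of Puiseux series splits $G_{K((t))}\to G$, and so yields a section of $\pi_1(U)\to G$. Its image in $\pi_1(A)$ factors through $\pi_1(\Spec K[[t]])=G$, and is therefore conjugate to $s$ under $\pi_1(\ov A)$. As $\pi_1(\ov U)\to\pi_1(\ov A)$ is surjective, a conjugate of this section lifts $s$ to $\pi_1(U)$, and hence to $\pi_1(U)^{(\ab)}$.
\end{proof}

\end{document}
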